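\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oS}{\overline{S}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oE}{\overline{E}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\title[A short proof of the Hacking--Prokhorov theorem]{A short proof of the Hacking--Prokhorov theorem on smoothable del Pezzo surfaces}
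\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of the theorem of Hacking and Prokhorov on smoothable del Pezzo surfaces of Picard rank $1$ \cite[Thm.~1.1]{HP}.

By a \emph{log del Pezzo surface} we mean a projective surface with quotient singularities and ample anticanonical divisor. Consider a flat family $\cX$ of surfaces over the germ of a smooth curve, with special fibre $Y$ and with $K_{\cX}$ $\bQ$-Cartier. If the other fibres are smooth, the family is a \emph{$\bQ$-Gorenstein smoothing} of $Y$, and we call $Y$ \emph{smoothable}. If they are all isomorphic to one surface $X$, then $X$ is a \emph{$\bQ$-Gorenstein deformation} of $Y$.

\begin{thm}[Hacking--Prokhorov]\label{main}
Let $X$ be a smoothable log del Pezzo surface of Picard rank $1$. Then either $X$ is a $\bQ$-Gorenstein deformation of a smoothable toric log del Pezzo surface of Picard rank $1$, or $X$ is one of the sporadic surfaces of Ex.~\ref{sporadic}.
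\end{thm}

The two alternatives exclude each other, see Rem.~\ref{exclusive}.

The proof has three steps. First, if $X$ is not Gorenstein, the equality $\dim|-K_X|=K_X^2$ forces a general anticanonical divisor on the minimal resolution to be a cycle of rational curves. This comes down to the one-line inequality (\ref{key}). A similar count produces a cycle in the Gorenstein cases where we need one. Second, the cycle defines a ruling. Outside the sporadic cases, the ruling shows that $X$ is obtained from a toric surface of Picard rank $1$ by making at most two weighted blowups on the boundary and contracting the boundary curves that carry the centres. Third, we let the centres flow into torus fixed points. The limit is the required toric surface.

The proof in \cite{HP} uses the extension theorem for complements, the minimal model program, a case analysis of rulings, and the continued fractions of $T$-singularities. It builds the toric surface first, deforms it using the vanishing of obstructions, and then identifies the deformation with $X$ case by case. It also rests on the classification of log del Pezzo surfaces of index $2$ by means of K3 surfaces \cite{AN}. None of this is needed here. Besides standard facts on rational and toric surfaces, we quote Kawamata--Viehweg vanishing, two general results from \cite{KM} (in Lem.~\ref{RR}), and Du~Val's list of the singularities of Gorenstein del Pezzo surfaces of Picard rank $1$ (Thm.~\ref{duval}). That list is also an input in \cite{HP}. The enumeration of the toric surfaces by Markov-type equations \cite[Thm.~4.1]{HP} is a separate result, which we neither use nor reprove.

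Several of the ideas are known. Rulings of the minimal resolution were used by Manetti \cite{M}. The fixed and moving parts of the anticanonical system are studied in \cite[Secs.~5, 7]{HP}, where the bisection of Lem.~\ref{bisection} also appears. Log canonical anticanonical divisors were found by the theory of complements in \cite{HP}, and for any Picard rank by Prokhorov \cite{P}. Our second step is a form of the toric models of Gross, Hacking, and Keel \cite[Prop.~1.3]{GHK}. The way we obtain the ruling is that of \cite[Lem.~3.1]{MZ}, and the Gorenstein surfaces of rank $1$ that have a toric model were determined by Moraga and Y\'a\~nez \cite{MY}. Our third step is an explicit global version of the slides of Urz\'ua and Z\'u\~niga \cite{UZ}, \cite{Z}, whose symplectic counterparts are the nodal slides and trades of \cite{S}.

The closest recent work is that of Moraga and Z\'u\~niga \cite{MZ}. They obtain toric degenerations for every Picard rank, outside a bounded family, using complements, cluster type geometry, and K-stability. We claim no priority for the passage from a toric model to a toric degeneration. The point of this note is that (\ref{key}) replaces the theory of complements and the equation (\ref{family}) replaces deformation theory.

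\medskip
\noindent
\textbf{Notation}:
The ground field is $\bC$. For a log del Pezzo surface $X$ we write $\pi\colon S\to X$ for the minimal resolution and put
$$L=-\pi^*K_X=-K_S-\Delta.$$
Then $S$ is rational, $L$ is nef, and $\Delta$ is $\pi$-exceptional with coefficients in $[0,1)$. We have $\Delta=0$ iff $X$ is Gorenstein.

A \emph{cycle} is a reducible nodal curve with smooth rational components whose dual graph is a circle. A \emph{ruling} of a smooth surface is a morphism to $\bP^1$ with general fibre $\bP^1$. Each fibre is supported on a nodal tree of smooth rational curves, and any proper subset of its components is negative definite. If $C$ is a smooth rational curve with $C^2\ge 0$ on a smooth rational surface, then $|C|$ is basepoint free of dimension $C^2+1$. It defines a ruling if $C^2=0$.

\section{The anticanonical system}

We compute the dimension of the anticanonical system and record two standard facts about its members.

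\begin{lem}[cf. {\cite[Lem.~3.1]{HP}}]\label{RR}
If $X$ is a smoothable log del Pezzo surface then $\dim|-K_X|=K_X^2$.
\end{lem}

\begin{proof}
Let $\cX$ be a $\bQ$-Gorenstein smoothing. The Cartier divisor $X\subset\cX$ is klt, so $\cX$ is klt by inversion of adjunction \cite[Thm.~5.50]{KM}. On a klt variety the sheaf of a $\bQ$-Cartier Weil divisor is Cohen--Macaulay \cite[Cor.~5.25]{KM}. So $\cO_{\cX}(-K_{\cX})$ is flat over the base and its restriction to $X$ is reflexive, hence equal to $\cO_X(-K_X)$. Riemann--Roch on a smooth fibre now gives $\chi(\cO_X(-K_X))=1+K_X^2$. The higher cohomology is zero by Kawamata--Viehweg vanishing.
\end{proof}

\begin{lem}\label{loop}
Let $S$ be a smooth projective rational surface and $D\in|-K_S|$.
\begin{enumerate}
\item If $0<A<D$ then $H^1(\cO_A)=0$. In particular, each connected component of $\Supp A$ is a nodal tree of smooth rational curves.
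\item If a component $C$ of multiplicity one in $D$ meets $D-C$ in at least two points, then $D$ is a cycle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $H^1(\cO_A)=H^2(\cO_S(-A))$ is dual to $H^0(\cO_S(A-D))=0$.

(2) The curve $C$ is smooth and rational by (1), so $C\cdot(D-C)=2$ by adjunction. Thus $C$ meets $D-C$ transversally in exactly two points. The divisor $D-C$ is connected, because $H^1(\cO_S(C-D))$ is dual to $H^1(\cO_S(-C))=0$. By (1) it contains a chain $A$ joining the two points. Then $C+A$ is a cycle, so $C+A=D$ by (1).
\end{proof}

\begin{lem}\label{moving}
Let $S$ be a smooth projective rational surface and $E>0$ a divisor such that $\ell:=\dim|-K_S-E|\ge 1$. Then a general member of $E+|-K_S-E|$ has the form
$$D=C_1+\cdots+C_a+F,$$
where $F\ge E$ is the fixed part and the $C_j$ are distinct general members of a basepoint free system $|C|$ of smooth rational curves. Moreover $\ell=a(C^2+1)$.
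\end{lem}

\begin{proof}
By Bertini's theorem, the moving part of $D$ is either irreducible or a sum of distinct irreducible members of a pencil. The pencil is linear since $S$ is rational. So the $C_j$ lie in one system $|C|$ with $C^2\ge0$. They are smooth and rational by Lem.~\ref{loop}(1), so $|C|$ is free of dimension $C^2+1$. If $C^2>0$ then a general member of $|aC|$ is irreducible, so $a=1$. If $C^2=0$ then $\dim|aC|=a$.
\end{proof}

\section{Existence of anticanonical cycles}

In this section $X$ is a smoothable log del Pezzo surface, of any Picard rank. We find a cycle in $|-K_S|$ and a ruling adapted to it.

\begin{prop}\label{nonGor}
If $X$ is not Gorenstein, then a general $D\in|-K_S|$ is a cycle. It contains $\Supp\Delta$ and has a component $C$ with $C^2\ge 0$.
\end{prop}

\begin{proof}
The map $D_X\mapsto\pi^*D_X+\Delta$ identifies $|-K_X|$ with $|-K_S|$. So every member of $|-K_S|$ contains $E:=\Supp\Delta\neq 0$, and $\dim|-K_S-E|=K_X^2\ge1$ by Lem.~\ref{RR}. Write $D$ as in Lem.~\ref{moving}, with $C=C_1$. Since $L$ is nef and $-K_S\cdot C=C^2+2$, we have
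\begin{equation}\label{key}
a(C^2+1)=K_X^2=L\cdot D\ \ge\ aL\cdot C=a(C^2+2-\Delta\cdot C).
\end{equation}
Hence $\Delta\cdot C\ge1$. The coefficients of $\Delta$ are less than $1$, so $E\cdot C\ge2$. Being general in a free system, $C$ is transverse to $E$. Thus $C$ meets $D-C$ in at least two points, and Lem.~\ref{loop}(2) applies.
\end{proof}

\begin{defn}
Let $D\in|-K_S|$ be a cycle. If we blow up a node of $D$, the reduced preimage of $D$ is again an anticanonical cycle. A \emph{toric blowup} of $(S,D)$ is a sequence, possibly empty, of such steps. We say $D$ is \emph{ruled} if, after a toric blowup, there is a ruling such that $D$ contains two sections and the support of a fibre.
\end{defn}

\begin{lem}\label{ruled}
Suppose that a cycle $D\in|-K_S|$ has a component $C$ with $C^2\ge0$. Then either $D$ is ruled, or $C^2=0$ and $D$ has exactly two components.
\end{lem}

\begin{proof}
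Blow up nodes on $C$ until $C^2=0$, so that $C$ is a fibre of a ruling. Outside the stated exception, $D$ now has at least three components. Then the two neighbours of $C$ are distinct, and they are sections.
\end{proof}

\begin{prop}\label{Gor}
If $X$ is Gorenstein and has a singular point of type $A_r$ with $r+K_X^2\ge5$, then $|-K_S|$ contains a ruled cycle.
\end{prop}

\begin{proof}
Put $k=K_X^2$ and let $E=E_1+\cdots+E_r$ be the exceptional chain over the point. Passing through the point imposes at most one condition on $|-K_X|$, so $\ell=\dim|-K_S-E|\ge k-1\ge 0$. Let $D$ be a general member of $E+|-K_S-E|$.

We claim that $D=C+F$, with $C$ irreducible and $F\ge E$ exceptional. For $k=1$ this is clear, because $L\cdot D=1$ and $L=-K_S$ is Cartier. For $k\ge2$, Lem.~\ref{moving} gives
$$k=L\cdot D=a(C^2+2)+L\cdot F=\ell+a+L\cdot F,$$
so $a=1$ and $L\cdot F=0$, as claimed.

The curve $C$ is smooth and rational by Lem.~\ref{loop}(1). Adjunction gives $C^2=k-2$ and $C\cdot F=2$, so $F^2=F\cdot(D-C)=-2$. If $m_i\ge1$ is the multiplicity of $E_i$ in $F$, then
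$$2=-F^2\ge m_1^2+\sum_{i=1}^{r-1}(m_i-m_{i+1})^2+m_r^2,$$
and the inequality is strict if $F$ has any other component. Hence $F=E$.

If $k\ge2$ then $C$ is general in a free system, so it meets $E$ in two points and $D$ is a cycle. It is ruled by Lem.~\ref{ruled}, since $(k,r)\ne(2,1)$.

If $k=1$ then $r\ge4$. From $C\cdot E_i=-E\cdot E_i$ we see that $C$ meets the disjoint curves $E_1$ and $E_r$, so $D$ is a cycle. Contracting the $(-1)$-curve $C$ and then $E_1$ turns $E_r$ into a $0$-curve. So $E_r+2C+E_1$ is a fibre of a ruling, and $E_2$, $E_{r-1}$ are distinct sections.
\end{proof}

\section{Toric models}

We show that a surface of Picard rank $1$ with a ruled cycle differs from a toric surface by at most two weighted blowups and the same number of contractions.

Let $X$ be a log del Pezzo surface and $D\in|-K_S|$ a cycle. We keep the notation $S$, $D$, $\pi$ after a toric blowup. An irreducible curve on $S$ is \emph{interior} if it is not contained in $D$.

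\begin{lem}\label{interior}
An interior curve $G$ with $G^2<0$ is either a $(-1)$-curve with $G\cdot D=1$ or a $(-2)$-curve disjoint from $D$. It is $\pi$-exceptional exactly in the second case.
\end{lem}

\begin{proof}
We have $K_S\cdot G=-D\cdot G\le0$, so the first statement follows by adjunction. On the minimal resolution, $K_S=-L-\Delta$ is nonnegative on the exceptional curves and negative on all other curves. So an interior curve is exceptional iff it is disjoint from $D$. Toric blowups change neither condition.
\end{proof}

Let $B=(y=0)$ be a smooth curve on a smooth surface and $P=(x=y=0)$ a point of $B$. We write $dP\subset B$ for the subscheme with ideal $(y,x^d)$. Its blowup is normal and has one exceptional curve $\Gamma$, along which $y$ vanishes to order $d$. The minimal resolution of this blowup is obtained by blowing up $d$ times the point over $P$ on the strict transform of $B$. The result is a chain of $d$ curves with self-intersection numbers $-1,-2,\ldots,-2$, beginning with $\Gamma$.

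\begin{prop}\label{model}
Suppose that $\rho(X)=1$ and $|-K_S|$ contains a ruled cycle $D$. Then there exist a projective toric surface $Z$ with three boundary curves $B_0,B_1,B_2$, a subset $I\subset\{1,2\}$, and, for each $i\in I$, a point $P_i$ in the open orbit of $B_i$ and an integer $d_i\ge1$, with the following property. If $W$ is the blowup of $Z$ in the subschemes $d_iP_i\subset B_i$, then $X$ is obtained from $W$ by contracting the strict transforms of the $B_i$, $i\in I$.
\end{prop}

\begin{proof}
After a toric blowup we have a ruling such that $D$ contains two disjoint sections and the support of a fibre. Since $D$ has degree $2$ on a fibre, the rest of $D$ consists of two chains, lying in two different fibres. The interior $(-2)$-curves are disjoint from $D$, hence from a fibre, so they lie in fibres.

Define the \emph{core} of a reducible fibre to be the chain of $D$ that it contains, if there is one, and otherwise its component meeting the first section. Let $\Theta$ be a connected component of the union of the remaining curves of the fibre. We claim that $\Theta\cdot D=1$. If the core lies in $D$, then $\Theta$ misses the sections and meets the core once, because the fibre is a tree. Otherwise the core is a $(-1)$-curve which misses the second section, by Lem.~\ref{interior}. It has multiplicity one, so it meets the rest of the fibre only once. Thus $\Theta$ is all of the rest, and it meets the second section once.

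By Lem.~\ref{interior}, $\Theta$ consists of one $(-1)$-curve $\Gamma$ and some $(-2)$-curves. It is negative definite, so $\Gamma$ meets at most one of the others. Contracting $\Gamma$ and repeating, we see that $\Theta$ is the chain described above for a subscheme $dP$ of the boundary, where $d$ is the number of components of $\Theta$.

Let $(\oS,\oD)$ be the result of contracting all the $\Theta$. The cycle $\oD$ consists of two disjoint sections and the supports of two fibres, and all other fibres are irreducible. Contracting $(-1)$-curves in these two fibres shows that $(\oS,\oD)$ is a toric blowup of a Hirzebruch surface with two disjoint sections and two fibres. Hence it is a toric surface with its boundary.

In particular $\oD$ has $\rho(\oS)+2$ components, so $D\cup\bigcup\Theta$ has $\rho(S)+2$ components. They include the $\rho(S)-1$ curves contracted by $\pi$. Let $\Gamma_0,\Gamma_1,\Gamma_2$ be the other three. Since $\pi_*D\neq0$ we may assume $\Gamma_0\subset D$. Let $I$ be the set of $i$ such that $\Gamma_i$ is interior. By Lem.~\ref{interior}, the $\Gamma_i$ with $i\in I$ are exactly the $(-1)$-curves of the chains $\Theta$. For $i\in I$ let $d_iP_i\subset B_i$ be the corresponding subscheme, where $B_i$ is a component of $\oD$. For $i\notin I$ let $B_i$ be the image of $\Gamma_i$ and put $d_i=1$.

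Let $v_i$ be the primitive generator of the ray of $B_i$ in the fan of $\oS$. The divisor on $X$ of a character $\chi^u$ is
$$\sum_{i=0}^2 d_i\langle u,v_i\rangle\,\pi(\Gamma_i).$$
It is nonzero for $u\ne0$, so the $v_i$ span the plane. It has degree zero with respect to an ample divisor, so the $v_i$ satisfy a linear relation with all coefficients positive. Therefore $v_0,v_1,v_2$ generate the three rays of a complete fan. Let $Z$ be its toric surface. The toric morphism $\oS\to Z$ is an isomorphism near the $P_i$, so $S\to Z$ factors through $W$. The morphism $S\to W$ contracts exactly the $\pi$-exceptional curves other than the strict transforms of the $B_i$, $i\in I$. So $\pi$ factors through $W$ as stated.
\end{proof}

\section{Toric degenerations}

We now move each point $P_i$ along $B_i$ to the fixed point $B_0\cap B_i$, and carry out the blowups and contractions in the family.

\begin{prop}\label{degeneration}
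Let $X$ be as in Prop.~\ref{model}. Then there is a flat projective family $\cX\to\bA^1$ such that $K_{\cX}$ is $\bQ$-Cartier, $\cX_t\simeq X$ for $t\ne0$, and $Y=\cX_0$ is a toric log del Pezzo surface with $\rho(Y)=1$.
\end{prop}

\begin{proof}
\emph{The blowups.}
Fix $i\in I$. The affine toric chart of $Z$ at $B_0\cap B_i$ is $U_i=\bA^2_{x,y}/\bmu_{n_i}$, where the group $\bmu_{n_i}$ of $n_i$th roots of unity acts diagonally and freely outside the origin. Here $B_0=(x=0)$, $B_i=(y=0)$, and we scale $x$ so that $P_i$ is the image of $(1,0)$. Let
\begin{equation}\label{family}
V_i=\bigl(\alpha y=\beta(x^{n_i}-t^{n_i})^{d_i}\bigr)\subset\bA^2_{x,y}\times\bP^1_{\alpha:\beta}\times\bA^1_t
\end{equation}
be the blowup of the invariant ideal $(y,(x^{n_i}-t^{n_i})^{d_i})$. The morphism $V_i/\bmu_{n_i}\to U_i\times\bA^1$ is an isomorphism outside the section $t\mapsto(t,0)$. These sections of $Z\times\bA^1\to\bA^1$ are closed, and disjoint for different $i$. So the local blowups glue to a proper birational morphism $\cW\to Z\times\bA^1$, and $\cW$ is flat over $\bA^1$.

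The one-parameter subgroup of the torus given by $v_0$ acts on each chart by $(x,y)\mapsto(tx,y)$. It identifies $\cW_t$ with $\cW_1=W$ for $t\ne0$. For $t=0$ the ideal is $(y,x^{n_id_i})$, so $\cW_0$ is a normal toric surface with $3+|I|$ boundary curves. All fibres are normal, so $\cW$ is normal.

The hypersurface $V_i$ is Gorenstein, and $\bmu_{n_i}$ acts freely on it outside the one-dimensional locus $(x=y=0)$. Hence $K_{\cW}$ is $\bQ$-Cartier. The strict transform $\cB_i$ of $B_i\times\bA^1$ is given on $V_i$ by $\beta=0$. So it is also $\bQ$-Cartier, and it restricts on every fibre to the strict transform of $B_i$, which we again denote by $B_i$.

\emph{The contractions.}
Let $g\colon W\to X$ be the contraction. Write $g^*K_X=K_W+\sum_{i\in I}c_iB_i$ and put
$$H=-\Bigl(K_{\cW}+\sum_{i\in I}c_i\cB_i\Bigr).$$
Intersection numbers of $\bQ$-Cartier divisors on the fibres do not depend on $t$. So on $\cW_0$, as on $W$, the curves $B_i$ ($i\in I$) are negative definite and $H\cdot B_i=0$. A negative definite set of boundary curves on a toric surface is contracted by a toric morphism; call it $g_0\colon\cW_0\to Y$. The toric surface $Y$ has three boundary curves, so it is a log del Pezzo surface of Picard rank $1$. Since $H\cdot B_i=0$ for $i\in I$, we have $H|_{\cW_0}=-g_0^*K_Y$.

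Thus on every fibre $H$ is the pullback of the ample divisor $-K_X$ or $-K_Y$. Let $m$ be sufficiently large and divisible. Since $X$ and $Y$ have rational singularities, Serre vanishing gives $H^1(\cW_t,jmH)=0$ for all $t$ and all $j\ge1$. By cohomology and base change, sections of $jmH$ extend from the fibres to $\cW$. So $mH$ is globally generated, and
$$\cX=\Proj\bigoplus_{j\ge0}H^0(\cW,jmH)$$
is flat and projective over $\bA^1$, with fibres $X$ for $t\neq0$ and $Y$ for $t=0$. In particular $\cX$ is normal. The birational morphism $h\colon\cW\to\cX$ contracts the $\cB_i$, and $mH\sim h^*\cO_{\cX}(1)$. Hence $-mK_{\cX}=h_*(mH)$ is Cartier.
\end{proof}

\begin{rem}
The fan of $Y$ is obtained from that of $Z$ by replacing $v_i$ with $v_0+d_in_iv_i$ for $i\in I$, where $n_i=|\det(v_0,v_i)|$. For example, for the Gorenstein surface with two $A_4$ points one finds $v_0=(2,1)$, $v_1=(0,-1)$, $v_2=(-1,2)$, and $(d_1,d_2)=(5,1)$. Then $Y$ has rays $(2,1)$, $(2,-9)$, $(-3,11)$ and singularities of orders $20$, $5$, $25$, in agreement with the table in \cite[Sec.~6]{HP}.
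\end{rem}

\section{Proof of the main theorem}

We use the following classical list. It goes back to Du~Val \cite{DV}; see \cite[Lem.~3]{MiZ} or \cite[Thm.~1.2]{Y}.

\begin{thm}\label{duval}
A Gorenstein log del Pezzo surface of Picard rank $1$ is either $\bP^2$ or has one of the following configurations of singularities.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|}
\hline
K^2 & \mathrm{(a)} & \mathrm{(b)}\\
\hline
8 & A_1 & \\
6 & A_1A_2 & \\
5 & A_4 & \\
4 & 2A_1A_3 & D_5\\
3 & A_1A_5,\ 3A_2 & E_6\\
2 & A_7,\ A_2A_5,\ A_12A_3 & E_7,\ A_1D_6,\ 3A_1D_4\\
1 & A_8,\ A_1A_7,\ A_1A_2A_5,\ 2A_4 & E_8,\ D_8,\ A_1E_7,\ A_2E_6,\ 2A_1D_6,\\
  & & A_3D_5,\ 2D_4,\ 2A_12A_3,\ 4A_2\\
\hline
\end{array}
$$
\end{thm}

For $K^2=1,\ldots,6$ these are just the root subsystems of maximal rank in $E_8$, $E_7$, $E_6$, $D_5$, $A_4$, $A_1A_2$, with $8A_1$, $4A_1D_4$, and $7A_1$ omitted. All we need to know about column (a) is that each entry contains an $A_r$ with $r+K^2\ge5$.

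\begin{ex}\label{sporadic}
The \emph{sporadic surfaces} are the log del Pezzo surfaces of Picard rank $1$ whose configuration of singularities is in column (b) or is one of
$$\tfrac14(1,1)D_8,\quad \tfrac14(1,1)2A_1D_6,\quad \tfrac14(1,1)A_3D_5,\quad \tfrac14(1,1)2D_4.$$
This is the list of \cite[Ex.~8.3]{HP}. Each of the last four configurations determines the surface, by Lem.~\ref{bisection} below. In column (b) there are two surfaces for each of $E_8$, $A_1E_7$, $A_2E_6$, a family parametrised by $\bA^1$ for $2D_4$, and one surface in every other case \cite[Thm.~1.2]{Y}, \cite[Thm.~4.3]{AN}. These counts play no role in the proof.
\end{ex}

\begin{proof}[Proof of Thm.~\ref{main}]
We may assume that $X$ is neither $\bP^2$ nor sporadic. Then $|-K_S|$ contains a ruled cycle. Indeed, if $X$ is Gorenstein, it belongs to column (a) and Prop.~\ref{Gor} applies. Otherwise Prop.~\ref{nonGor} gives a cycle, and it is ruled by Lem.~\ref{ruled}, because the exception in that lemma occurs only for sporadic $X$ by Lem.~\ref{bisection}.

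By Props.~\ref{model} and \ref{degeneration}, $X$ is a $\bQ$-Gorenstein deformation of a toric log del Pezzo surface $Y$ with $\rho(Y)=1$. Finally, $Y$ is smoothable by Lem.~\ref{closed}.
\end{proof}

\begin{lem}\label{bisection}
In Prop.~\ref{nonGor}, suppose that $\rho(X)=1$ and $D=C+E$ has two components, with $C^2=0$. Then $X$ has one of the four non-Gorenstein configurations of Ex.~\ref{sporadic}, and the configuration determines $X$.
\end{lem}

\begin{proof}
We have $\Delta=\delta E$ with $\delta>0$, and $K_X^2=\dim|C|=1$. Since $L\cdot E=0$, we get $1=L\cdot C=2-2\delta$. So $L\equiv C+\frac12E$, and $L\cdot E=0$ gives $E^2=-4$. Hence $K_S^2=D^2=0$ and $\rho(S)=10$. By Lem.~\ref{interior}, $E$ contracts to a point of type $\frac14(1,1)$, and there are exactly eight interior $(-2)$-curves. They lie in fibres of the ruling $|C|$.

The number of components of reducible fibres exceeds the number of these fibres by $\rho(S)-2=8$. Each reducible fibre contains a $(-1)$-curve $\Gamma$, so it contains exactly one, and its other components are $(-2)$-curves. Since $E\cdot C=2$ and $E\cdot\Gamma=1$, the curve $\Gamma$ has multiplicity $2$ and the fibre meets $E$ in a single point. The double cover $E\to\bP^1$ has two branch points, so there are at most two reducible fibres.

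The multiplicities of the neighbours of $\Gamma$ in its fibre add up to $2$. So either the fibre is $2\Gamma+G+G'$, or $\Gamma$ has one neighbour and contracting $\Gamma$ gives a fibre of the same kind. By induction the fibre is
$$2(\Gamma+G_1+\cdots+G_{r-2})+G+G',\qquad r\ge2,$$
where the bracket is a chain and $G$, $G'$ meet its last curve. Its $r$ $(-2)$-curves form a configuration of type $D_r$, where $D_2=2A_1$ and $D_3=A_3$. The partitions $8$, $2+6$, $3+5$, $4+4$ give the four configurations.

To prove uniqueness, contract $\Gamma,G_1,\ldots,G_{r-2},G$ in each reducible fibre. We obtain a Hirzebruch surface $\bF_n$ with a smooth bisection $\oE$, and $S$ is recovered by blowing up the two ramification points $r$ and $8-r$ times along $\oE$. Exchanging $G$ and $G'$ in one fibre changes the parity of $n$, so we may take $n$ odd. The negative section $\sigma$ satisfies $0\le\oE\cdot\sigma=(-K_{\bF_n}-C)\cdot\sigma=1-n$. So $n=1$, and contracting $\sigma$ gives a smooth conic in $\bP^2$ and a point not on it. This figure is unique up to projective equivalence, and it has an automorphism exchanging the two tangent lines through the point.
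\end{proof}

\begin{lem}\label{closed}
Let $X$ and $Y$ be log del Pezzo surfaces such that $X$ is a $\bQ$-Gorenstein deformation of $Y$. If $X$ is smoothable then so is $Y$.
\end{lem}

\begin{proof}
For $m$ sufficiently large and divisible, the complete systems $|-mK|$ embed the fibres of both families in one projective space $\bP^N$. In the Hilbert scheme, let $\cH$ be the locus of smooth surfaces $V$ with $\cO_V(1)\simeq\cO_V(-mK_V)$. It is invariant under projective transformations, and it is open because $H^1(\cO_V)=0$. Its closure contains $[X]$, hence the orbit of $[X]$, hence $[Y]$.

Choose a map from a smooth curve germ to this closure sending $0$ to $[Y]$ and the other points into $\cH$. We obtain a smoothing $\cY$ of $Y$ with normal total space. If $A$ is a hyperplane section, then $mK_{\cY}+A$ is trivial on the smooth fibres, so it is linearly equivalent to a divisor supported on fibres. The fibres are reduced and irreducible, so $mK_{\cY}$ is Cartier.
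\end{proof}

\begin{rem}\label{exclusive}
As observed in \cite[Sec.~6]{HP}, no sporadic surface satisfies the first alternative of Thm.~\ref{main}. We recall why. Suppose $X$ is a $\bQ$-Gorenstein deformation of a smoothable toric surface $Y$, with $\rho(X)=\rho(Y)=1$. At each of its three fixed points, $Y$ has the form $(xy=z^{dn})\subset\frac1n(1,-1,a)$ with $(a,n)=1$ \cite[Prop.~3.10]{KSB}. The argument of Lem.~\ref{RR}, applied to all multiples of $K$, shows that the deformation lifts to the cover $(xy=z^{dn})$. So the nearby piece of $X$ is $(xy=f(z^n))/\bmu_n$, with $f$ monic of degree $d$. Projecting to the $z^n$-line, we see that its Euler number is the number of distinct roots of $f$. Both $X$ and $Y$ have Euler number $3$, so each $f$ has a single root. Hence $X$ has at most three singular points, all of them cyclic quotients. Every sporadic surface has either four singular points or a point of type $D$ or $E$.
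\end{rem}

\end{document}
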